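# SPIN TUNNELING THROUGH ARBITRARY NONMAGNETIC BARRIERS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We find the exact upper and lower limits of the tunneling magnetoresistance (TMR) over all nonmagnetic barriers between two given ferromagnets, for noninteracting electrons. Each electrode enters through one polarization $P$, computed from its surface Green functions. For any number of channels, any transparency and any arrangement of defects, we prove

$$\frac{|G^{\rm P}-G^{\rm AP}|}{G^{\rm P}+G^{\rm AP}}\le P_LP_R\,[1-c(1-F)],$$

where $F$ is the shot-noise Fano factor and $c>0$ is an explicit function of $P_L$ and $P_R$. Suitable barriers approach both limits $\pm P_LP_R$. Jullière's expression, with this polarization, is therefore the least upper bound on the TMR, and any resonance that suppresses the noise keeps the TMR below it. At weak polarization the bracket becomes $(1+F)/2$, which is optimal for every $F$. The bound $P_LP_R$ also holds with spin-orbit scattering and with inelastic scattering described by voltage probes. For the normal-incidence free-electron model of iron, the limits of the TMR are $-32.9\%$ and $+49.0\%$.

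## INTRODUCTION

The conductance of a ferromagnetic tunnel junction changes when the moments of its electrodes are switched from parallel (P) to antiparallel (AP). Jullière's estimate of this effect [1] assumes that the conductance of each spin channel is a product of a left and a right factor. Slonczewski showed that these factors depend on the barrier [2]. Bratkovsky [3] compared several mechanisms for iron electrodes. He found a TMR of about 30% for direct tunneling, 4% for tunneling through single resonant defects, and 8% for a resonant diode. He also proposed that polarized surface states and phonons can increase it.

Later work showed that defects can act in either direction. Resonant levels can invert the TMR [4], smooth disorder can raise it above the clean value [5], and spin-dependent reflection phases can enhance it near a resonance [6]. The product form has been recovered for strongly disordered barriers [7] and, within Bardeen's approximation, for barriers with a thick ideal middle layer [8]. Sub-Poissonian shot noise has been measured and calculated as a signature of localized states [9].

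These results concern particular barriers or ensembles. We know of no earlier determination of the limits over all barriers, or of a general inequality between TMR and noise. Both are obtained below.

The closest general result comes from circuit theory. A load with two states has an invariant contrast that no passive network can increase [10], and our $P$ is its matrix version. Applied to one electrode at a time, this principle bounds the conductance contrast only by $\min(P_L,P_R)$. The product $P_LP_R$ is easy to obtain in the golden-rule approximation. The difficulty is to keep it when an electron bounces coherently between the electrodes, as it does in resonant tunneling.

## BARRIER WITH ARBITRARY DEFECTS, MODEL

Let electrode $j=L,R$ touch the barrier through $n_j$ orbitals, where $n_j$ is finite but arbitrary. Its retarded Green function on these orbitals is a matrix $g_{j\sigma}$, with $\sigma=\pm$ for majority and minority spin. We assume that $A_{j\sigma}=i(g_{j\sigma}-g_{j\sigma}^\dagger)$ is positive definite. Half-metals are discussed at the end.

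Eliminating the barrier orbitals leaves a spin-independent Hermitian matrix on the contact orbitals,

$$K=V+W^\dagger(E-\mathcal H_B)^{-1}W .$$

Here $\mathcal H_B$ describes the barrier with all its defects, $W$ is the coupling, and $V$ contains interface potentials and direct hopping. We allow every Hermitian $K$, and include its poles as limits.

With left state $\sigma$ and right state $\tau$, the exact transmission matrix is [11]

$$t_{\sigma\tau}=A_{R\tau}^{1/2}\left[K(1-gK)^{-1}\right]_{RL}A_{L\sigma}^{1/2},\qquad g=g_{L\sigma}\oplus g_{R\tau}.\tag{1}$$

We write $(x,y)={\rm Re\,Tr}\,x^\dagger y$, $\|x\|^2=(x,x)$ and $T_{\sigma\tau}=\|t_{\sigma\tau}\|^2$. Angular brackets denote the mean over the four pairs $(\sigma,\tau)$. In units of $e^2/h$, $G^{\rm P}=T_{++}+T_{--}$ and $G^{\rm AP}=T_{+-}+T_{-+}$. For a junction that conducts at all,

$$\eta=\frac{G^{\rm P}-G^{\rm AP}}{G^{\rm P}+G^{\rm AP}}=\frac{\langle\sigma\tau T\rangle}{\langle T\rangle},\qquad MR=\frac{G^{\rm P}-G^{\rm AP}}{G^{\rm AP}}=\frac{2\eta}{1-\eta}.\tag{2}$$

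The conductance-weighted Fano factor at zero temperature is [12]

$$F=\frac{F^{\rm P}G^{\rm P}+F^{\rm AP}G^{\rm AP}}{G^{\rm P}+G^{\rm AP}}=1-\frac{\langle\|tt^\dagger\|^2\rangle}{\langle T\rangle}.\tag{3}$$

For each electrode we define

$$M=iA_+^{-1/2}(g_--g_+^\dagger)A_-^{-1/2},\qquad \cosh\alpha=\|M\|_{\rm op},\qquad P=\tanh\alpha ,\tag{4}$$

where $\|M\|_{\rm op}$ is the largest singular value and $\alpha\ge0$. To see that this makes sense, put $\delta=g_+-g_-$. Then $g_+-g_-^\dagger=\delta-iA_-$, which gives

$$MM^\dagger=1+A_+^{-1/2}\delta^\dagger A_-^{-1}\delta A_+^{-1/2}\ge1 .$$

If $g_\sigma=h-ik_\sigma B$, with $h$ Hermitian and $B>0$, then $P=|k_+-k_-|/(k_++k_-)$ is the usual polarization of the density of states. In general $P$ also includes spin-dependent level shifts. For one orbital, $P=|g_+-g_-|/|g_+^*-g_-|$.

We shall prove three statements.

**(I)** *Every barrier obeys*

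$$|\eta|\le P_LP_R\,[1-c(1-F)],\qquad c=\frac14\left(\frac{1-P_L^2}{1+P_L^2}+\frac{1-P_R^2}{1+P_R^2}\right).\tag{5}$$

*In particular,*

$$-\frac{2P_LP_R}{1+P_LP_R}\le MR\le\frac{2P_LP_R}{1-P_LP_R}.\tag{6}$$

**(II)** *For any electrodes with real orbital Hamiltonians, so that $g_{j\sigma}^T=g_{j\sigma}$, the two ends of (6) are the infimum and supremum over real symmetric $K$.*

**(III)** *Equation (6) remains true in linear response when any number of nonmagnetic voltage probes is attached to the barrier.*

If $P_LP_R=0$, one electrode has $g_+=g_-$ and $\eta=0$. We exclude this case from now on.

### <u>Reduction to uniformly polarized electrodes</u>

We first pass to scattering matrices. In any fixed unit of energy, put

$$S=(iK-1)(iK+1)^{-1},\qquad \varrho=(1-ig)(1+ig)^{-1},$$

$$O=\sqrt2\,A^{1/2}(1+ig)^{-1},\qquad J=\sqrt2\,(1+ig)^{-1}A^{1/2}.$$

The matrix $S$ is unitary. Direct multiplication gives, for each electrode,

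$$1-\varrho^\dagger\varrho=O^\dagger O>0,\qquad 1-\varrho\varrho^\dagger=JJ^\dagger,\qquad 1-\varrho_+^\dagger\varrho_-=O_+^\dagger MO_- .\tag{7}$$

We also have

$$1-\varrho S=2(1+ig)^{-1}(1-gK)(1+iK)^{-1},\qquad iK-1=i(1+ig)K-(1-gK).$$

Up to an irrelevant factor $i$, Eq. (1) therefore becomes

$$t=O_R\left[S(1-\varrho S)^{-1}\right]_{RL}J_L .\tag{8}$$

This describes a scatterer $S$ between two lossless contacts with reflection matrices $\varrho_{L\sigma}$ and $\varrho_{R\tau}$. By (7), $T$ and $\|tt^\dagger\|^2$ depend on the contacts only through these reflection matrices. We shall prove (5) for every unitary $S$.

The next step is the standard factorization argument of Nevanlinna–Pick interpolation [13]. For one electrode let $u=\tanh(\alpha/2)$, so that

$$P=\frac{2u}{1+u^2},\qquad \cosh\alpha=\frac{1+u^2}{1-u^2}.$$

By (7), the matrix with blocks $(1-\varrho_\sigma^\dagger\varrho_{\sigma'})/(1-\sigma\sigma'u^2)$ is congruent to

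$$\frac1{1-u^2}\begin{pmatrix}1&M/\cosh\alpha\\ M^\dagger/\cosh\alpha&1\end{pmatrix}\ge0 .$$

Its blocks can thus be written as $Y_\sigma^\dagger Y_{\sigma'}$, with $2n\times n$ matrices $Y_\pm$. Equivalently,

$$1+\sigma\sigma'u^2Y_\sigma^\dagger Y_{\sigma'}=\varrho_\sigma^\dagger\varrho_{\sigma'}+Y_\sigma^\dagger Y_{\sigma'} .$$

Two families of vectors with equal Gram matrices are related by a unitary. Hence a single unitary $U$ satisfies

$$U\begin{pmatrix}1\\ \sigma uY_\sigma\end{pmatrix}=\begin{pmatrix}\varrho_\sigma\\ Y_\sigma\end{pmatrix}$$

for both signs of $\sigma$. Eliminating $Y_\sigma$ gives

$$\varrho_\sigma=U_{11}+\sigma u\,U_{12}(1-\sigma uU_{22})^{-1}U_{21}.\tag{9}$$

The contact is therefore equivalent to a spin-independent lossless scatterer $U$, followed by a mirror with reflection amplitude $\sigma u$ in every channel.

We do the same on the right, with amplitude $\tau v$, and absorb $U_L$ and $U_R$ into the barrier. The enlarged barrier is again unitary and independent of $\sigma,\tau$. This composition requires $1-S(U_{L,11}\oplus U_{R,11})$ to be invertible. If it is not, we replace $S$ by $e^{i\epsilon}S$ and let $\epsilon\to0$ at the end, since (8) is continuous in $S$.

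It is now enough to treat $\varrho=D\equiv\sigma u\oplus\tau v$, with scalars $0<u,v<1$. The whole junction has the unitary scattering matrix

$$\begin{pmatrix}r&t'\\ t&r'\end{pmatrix}=-D+\sqrt{1-D^2}\;X\sqrt{1-D^2},\qquad X=(S^\dagger-D)^{-1}.\tag{10}$$

### <u>Elastic tunneling to all orders</u>

Any function of two signs has an exact expansion in four terms. We write

$$X_{RL}=z_0+\sigma u\,z_1+\tau v\,z_2+\sigma\tau uv\,z_3 ,\tag{11}$$

and expand $X_{LL}$ in the same way with coefficients $y_0,\dots,y_3$. The identity $X=S(1+DX)$ gives

$$\begin{pmatrix}X_{LL}\\X_{RL}\end{pmatrix}=S\begin{pmatrix}1+\sigma uX_{LL}\\ \tau vX_{RL}\end{pmatrix}.$$

Since $S$ does not depend on the signs, we may compare the coefficients of $\tau v$ and of $\sigma\tau uv$:

$$\begin{pmatrix}y_2\\z_2\end{pmatrix}=S\begin{pmatrix}u^2y_3\\z_0\end{pmatrix},\qquad \begin{pmatrix}y_3\\z_3\end{pmatrix}=S\begin{pmatrix}y_2\\z_1\end{pmatrix}.$$

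Put $N_i=\|z_i\|^2$. Adding the squared norms of these two equations yields

$$N_0+N_1-N_2-N_3=(1-u^4)\|y_3\|^2\ge0 .$$

Replacing $S$ by $S^T$ replaces $X$ by $X^T$. The same argument with left and right exchanged then gives $N_0+N_2-N_1-N_3\ge0$. Together,

$$N_0-N_3\ge|N_1-N_2| .\tag{12}$$

We have $t=\gamma X_{RL}$ with $\gamma^2=(1-u^2)(1-v^2)$. Introduce three companions of $t$:

$$\begin{aligned}
a&=\gamma\,(z_1+\sigma u\,z_0+\tau v\,z_3+\sigma\tau uv\,z_2),\\
b&=\gamma\,(z_2+\sigma u\,z_3+\tau v\,z_0+\sigma\tau uv\,z_1),\\
d&=\gamma\,(z_3+\sigma u\,z_2+\tau v\,z_1+\sigma\tau uv\,z_0).
\end{aligned}$$

With $\zeta=(z_0,z_3)+(z_1,z_2)$, averaging over the signs gives

$$\langle\sigma\tau T\rangle=2uv\gamma^2\zeta,\qquad \langle(t,d)+(a,b)\rangle=(1+u^2)(1+v^2)\gamma^2\zeta .$$

The product of polarizations thus factors out exactly:

$$\langle\sigma\tau T\rangle=\tfrac12P_LP_R\,\langle(t,d)+(a,b)\rangle .\tag{13}$$

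It remains to bound the two terms. For the first,

$$\langle\|t\|^2-\|d\|^2\rangle=\gamma^2\left[(1-u^2v^2)(N_0-N_3)+(u^2-v^2)(N_1-N_2)\right].$$

This is nonnegative by (12), because $1-u^2v^2\pm(u^2-v^2)=(1\pm u^2)(1\mp v^2)>0$. The Cauchy–Schwarz inequality now gives

$$|\langle(t,d)\rangle|\le\langle T\rangle .\tag{14}$$

For the second term, let a bar denote reversal of $\sigma$ and a tilde reversal of $\tau$. The resolvent identity applied to (10) gives $t-\bar t=2\sigma u\,t\bar X_{LL}$. Comparison with (11) shows that $t\bar X_{LL}=\gamma(z_1+\tau vz_3)$. Since $\bar r=\sigma u+(1-u^2)\bar X_{LL}$, we obtain the first of the identities

$$a=t\,\bar r,\qquad b=\tilde r'\,t .\tag{15}$$

The second follows in the same way from $t-\tilde t=2\tau v\tilde X_{RR}\,t$.

By cyclicity of the trace,

$$(a,b)={\rm Re\,Tr}\,(\bar r^\dagger t^\dagger\tilde r't)=(\tilde r'^\dagger t,\;t\bar r^\dagger).$$

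Unitarity of (10) gives $\bar r^\dagger\bar r=1-\bar t^\dagger\bar t$ and $\tilde r'\tilde r'^\dagger=1-\tilde t\tilde t^\dagger$. Therefore

$$|(a,b)|\le\tfrac12\left(\|t\bar r^\dagger\|^2+\|\tilde r'^\dagger t\|^2\right)=T-\tfrac12\left(\|\bar tt^\dagger\|^2+\|\tilde t^\dagger t\|^2\right).$$

Combining this with (13) and (14), we find

$$|\langle\sigma\tau T\rangle|\le P_LP_R\left[\langle T\rangle-\tfrac14\left\langle\|\bar tt^\dagger\|^2+\|\tilde t^\dagger t\|^2\right\rangle\right].\tag{16}$$

This already proves (6).

### <u>Resonant channels and shot noise</u>

We now relate the last term of (16) to the noise. Write $P=P_L$ and $s=\sqrt{1-P^2}=(1-u^2)/(1+u^2)$. Expressing $\bar X_{LL}$ through $\bar r$ in the resolvent identity gives

$$t-s\,\bar t=\sigma P\,t\bar r .$$

Put $H=tt^\dagger$ and $C=t\bar t^\dagger+\bar tt^\dagger$. Multiply each side by its adjoint and use $\bar r\bar r^\dagger\le1$. The result is $H-sC+s^2\bar H\le P^2H$, that is,

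$$0\le s\,(H+\bar H)\le C .\tag{17}$$

Since $0\le x\le y$ implies $\|x\|\le\|y\|$, it follows that

$$s\,\|H+\bar H\|\le\|C\|\le2\|\bar tt^\dagger\| .\tag{18}$$

Also $C\le\lambda H+\lambda^{-1}\bar H$ for every $\lambda>0$. Taking $\lambda=(1\pm P)/s$ in (17) gives the one-electrode bound

$$-P\,(H+\bar H)\le H-\bar H\le P\,(H+\bar H).\tag{19}$$

The two matrices $P(H+\bar H)\pm(H-\bar H)$ are positive semidefinite, so their product has nonnegative trace. Hence $\|H-\bar H\|\le P\|H+\bar H\|$. With (18),

$$\|H\|^2+\|\bar H\|^2\le\frac{1+P^2}{2}\,\|H+\bar H\|^2\le2\,\frac{1+P^2}{1-P^2}\,\|\bar tt^\dagger\|^2 .$$

Averaging over the signs and using (3), we get

$$\langle\|\bar tt^\dagger\|^2\rangle\ge\frac{1-P_L^2}{1+P_L^2}\,(1-F)\,\langle T\rangle .$$

Transposition gives the same bound for $\langle\|\tilde t^\dagger t\|^2\rangle$ with $P_R$. Substituting both in (16) completes the proof of (I).

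To test the coefficient $c$, take identical electrodes with $g_\sigma=-ie^{\sigma\alpha}$ in every channel. A symmetrically coupled level at resonance has $T_{++}=T_{--}=1$ and $T_{+-}=T_{-+}=1-P^2$. For this level,

$$\eta=\frac{P^2}{2-P^2},\qquad F=F_0\equiv\frac{P^2(1-P^2)}{2-P^2}.$$

Weak direct links have $\eta\to P^2$ and $F\to1$. Place many of them in parallel with the level. Both $\eta$ and $F$ are conductance-weighted means, so we approach every point of the line

$$\eta=P^2[1-c_1(1-F)],\qquad c_1=\frac{1-P^2}{1+(1-P^2)^2},\qquad F_0\le F\le1 .\tag{20}$$

The best coefficient in (5) therefore lies between $c$ and $c_1$, and $c_1\le4c$. As $P\to0$, both tend to $1/2$ and $F_0\to0$. The factor $(1+F)/2$ is thus optimal at weak polarization for every $F$. We have not determined the best coefficient at finite $P$.

### <u>Interface states and the extremal barriers</u>

To prove (II), we construct an interface potential that exposes the full polarization $P$ of an electrode. Choose unit vectors $e_\pm$ with $e_+^\dagger Me_-=\cosh\alpha$, and set

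$$\psi_\sigma=e^{\sigma\alpha/2}A_\sigma^{-1/2}e_\sigma,\qquad \chi=\psi_+-\psi_-,\qquad \xi=g_+\psi_+-g_-\psi_- .$$

Then

$$i(\chi^\dagger\xi-\xi^\dagger\chi)=e^\alpha+e^{-\alpha}-2\,{\rm Re}\,e_+^\dagger Me_-=0 .$$

Consequently the vectors ${\rm Re}\,\chi+i\,{\rm Re}\,\xi$ and ${\rm Im}\,\chi+i\,{\rm Im}\,\xi$ have a real inner product. Some unitary $Q=Q_1+iQ_2$, with $Q_1,Q_2$ real, therefore maps both to purely imaginary vectors. This means that $Q_1\chi=Q_2\xi$, so the vector

$$f=(Q_1-Q_2g_\sigma)\psi_\sigma\tag{21}$$

is the same for both spins.

The matrix in (21) equals $\frac12(Q+Q^*\varrho_\sigma)(1+ig_\sigma)$, where the star denotes complex conjugation. It is invertible because $\|\varrho_\sigma\|_{\rm op}<1$. If $Q_1$ is singular, replace $Q$ by $e^{i\epsilon}Q$ and keep $f$. For small $\epsilon\ne0$ the new $Q_1$ is invertible, and the solutions $\psi_\sigma$ of (21) change arbitrarily little.

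Unitarity gives $Q_2Q_1^T=Q_1Q_2^T$, so $V=Q_1^{-1}Q_2$ is real symmetric. With $\phi=Q_1^{-1}f$, we have $\psi_\sigma=(1-Vg_\sigma)^{-1}\phi$.

In the presence of the potential $V$, the electrode has the Green function $g^V_\sigma=g_\sigma(1-Vg_\sigma)^{-1}$. Its spectral weight on the orbital $\phi$ is

$$\nu_\sigma=\phi^\dagger\, i(g_\sigma^V-g_\sigma^{V\dagger})\,\phi=\psi_\sigma^\dagger A_\sigma\psi_\sigma=e^{\sigma\alpha},\tag{22}$$

either exactly or as $\epsilon\to0$. The polarization $(\nu_+-\nu_-)/(\nu_++\nu_-)$ is thus $P$. Reversing the sign of $\alpha$ in the definition of $\psi_\sigma$ gives $-P$.

Because $g_\sigma^V$ is symmetric, $i(g_\sigma^V-g_\sigma^{V\dagger})$ is real symmetric. So $\nu_\sigma$ is the sum of the weights on ${\rm Re}\,\phi$ and ${\rm Im}\,\phi$. One of these has a polarization at least as extreme as their sum, and we may take $\phi$ real.

Prepare both electrodes in this way and join them by a weak bond,

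$$K=V_L\oplus V_R+w\,(\phi_R\phi_L^T+\phi_L\phi_R^T).$$

Equation (1) gives $T_{\sigma\tau}=w^2\nu_{L\sigma}\nu_{R\tau}+o(w^2)$. As $w\to0$, $\eta$ tends to the product of the two local polarizations. Together with (6), this proves (II).

Conversely, the trace of (19) gives $|T_{+\tau}-T_{-\tau}|\le P_L(T_{+\tau}+T_{-\tau})$. Thus $P$ is the supremum of the tunneling spin polarization that a nonmagnetic barrier can draw from the electrode. The surface-state mechanism of Ref. [3] can raise the TMR up to the limit (6), but cannot exceed it if the states are produced by a spin-independent potential.

### <u>Iron electrodes</u>

The closed formulas of Ref. [3] take the electrode wave numbers at normal incidence. In that approximation, each electrode acts as a self-energy proportional to $-ik_\sigma$ on a face of the barrier. With $k_\uparrow=1.09$ Å$^{-1}$ and $k_\downarrow=0.42$ Å$^{-1}$, we get $P=0.444$ and $c=0.336$. The exact limits, rounded, are

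$$MR_{\min}=-32.9\%,\qquad MR_{\max}=+49.0\% .\tag{23}$$

They cover resonant chains of any length, their interference with direct tunneling, pinholes and rough barrier potentials. They hold for each individual sample, including the mesoscopic regime. For $F=3/4$ and $F=1/2$, Eq. (5) lowers the upper limit to about 44% and 39%.

In this model the extremal barriers are simple. Add a sheet potential $\hbar^2\Lambda\,\delta(z)/2m_2$ at a face of a thick rectangular barrier, with decay constant $\kappa_0$ and mass $m_2$ in units of the electrode mass. Matching wave functions gives an interface factor proportional to $k_\sigma/[(\kappa_0+\Lambda)^2+m_2^2k_\sigma^2]$. The effective polarization of Refs. [2,3] becomes

$$P_{\rm FB}=P\;\frac{(\kappa_0+\Lambda)^2-m_2^2k_\uparrow k_\downarrow}{(\kappa_0+\Lambda)^2+m_2^2k_\uparrow k_\downarrow}.$$

Two strongly repulsive sheets approach the upper limit in (23). Changing one of them to $\Lambda=-\kappa_0$ gives the lower limit.

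### <u>Spin-orbit scattering and averaging</u>

Spin conservation was used only to interpret the four numbers $T_{\sigma\tau}$. Suppose instead that the barrier has spin-orbit coupling but is invariant under time reversal, and that $g_\uparrow,g_\downarrow$ are symmetric. Include spin in the orbital index, and let $\sigma,\tau$ label the directions of the two moments.

Then $g_+=g_\uparrow\oplus g_\downarrow$ and $g_-=g_\downarrow\oplus g_\uparrow$. The matrix $M$ is replaced by $M\oplus M^\dagger$, so $P$ is unchanged. By time reversal and unitarity, $t_{\sigma\tau}$ and $t_{-\sigma,-\tau}$ have the same nonzero singular values. Hence $G^{\rm P}=T_{++}=T_{--}$ and $G^{\rm AP}=T_{+-}=T_{-+}$. Equations (2) and (3) still hold, and so does (5).

After multiplication by $\langle T\rangle$, Eq. (5) is a pair of inequalities linear in the conductances and noise powers. It therefore survives any disorder average. Likewise, (6) survives the energy integration for elastic transport at finite temperature or bias. One then uses the supremum of each $P_j$ over the contributing energies, and the electrostatic potential must be the same in both configurations.

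## INELASTIC TUNNELING, VOLTAGE PROBES

We describe inelastic scattering by Büttiker's model [14]. The unitary matrix of the barrier now has additional channels, grouped into reflectionless probes $p$ with $n_p$ channels each. Each probe draws zero net current. In the spin-conserving description each spin has its own probe potentials. In the description of the preceding subsection, the probes may also relax spin.

Fix $\sigma,\tau$. Let $\mathcal S$ be the scattering matrix of the whole junction and $T_{ij}=\|\mathcal S_{ij}\|^2$. With $\mu_L=1$ and $\mu_R=0$, the probe potentials satisfy $n_p\mu_p=\sum_jT_{pj}\mu_j$. Discard any probes isolated from both electrodes. Iteration then gives the conductance as a convergent random-walk series, $\mathcal G=\sum_{m\ge0}\mathcal G^{(m)}$, with

$$\mathcal G^{(0)}=T_{RL},\qquad \mathcal G^{(m)}=\sum_{p_1,\dots,p_m}T_{Rp_m}\frac{T_{p_mp_{m-1}}}{n_{p_m}}\cdots\frac{T_{p_1L}}{n_{p_1}} .\tag{24}$$

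We represent (24) as a limit of coherent junctions, in the spirit of stub models of dephasing [15]. Take $\ell$ copies of the junction. Feed the outgoing probe channels of copy $k$ into the incoming probe channels of copy $k+1$ through a unitary $\mathcal U_k=\bigoplus_p\mathcal U_{k,p}$. The blocks are independent and Haar distributed, and are the same for all $\sigma,\tau$.

The incoming probe channels of the first copy and the outgoing ones of the last remain unconnected. Count them as extra channels of the left electrode, with $\varrho_\pm=0$. We obtain a coherent two-terminal junction with a unitary barrier. Its matrices $M$ are direct sums of the original ones and, on the left, an identity block. So $P_L$ and $P_R$ are unchanged, and (I) gives

$$|\langle\sigma\tau T^{(\ell)}\rangle|\le P_LP_R\langle T^{(\ell)}\rangle\tag{25}$$

for every choice of the $\mathcal U_k$.

Let $\Pi$ denote all probe channels of one copy. For $m\ge1$, the amplitude from the left electrode of copy $k$ to the right electrode of copy $k+m$ is

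$$\mathcal S_{R\Pi}\,\mathcal U_{k+m-1}\,\mathcal S_{\Pi\Pi}\cdots\mathcal S_{\Pi\Pi}\,\mathcal U_k\,\mathcal S_{\Pi L}.$$

There is no transmission to earlier copies. Each random matrix occurs once in this product, and

$$\mathbb E\,[\mathcal U_kY\mathcal U_k^\dagger]=\bigoplus_p\frac{{\rm Tr}\,Y_{pp}}{n_p}\,1_p .$$

The mean squared norm of the amplitude is therefore exactly $\mathcal G^{(m)}$. Hence

$$\mathbb E\,T^{(\ell)}=\sum_{m=0}^{\ell-1}(\ell-m)\,\mathcal G^{(m)}+R_\ell,\qquad 0\le R_\ell\le\sum_pn_p ,$$

where $R_\ell$ comes from the extra channels.

Average (25), divide by $\ell$ and let $\ell\to\infty$. This gives $|\langle\sigma\tau\mathcal G\rangle|\le P_LP_R\langle\mathcal G\rangle$, which proves (III). With spin relaxation, one also uses the reciprocity relation $\mathcal G_{\sigma\tau}=\mathcal G_{-\sigma,-\tau}$ [14].

At finite temperature, $T_{ij}$ and $n_p$ are replaced by their thermal averages. An average over finitely many equally weighted energies is the same problem, with energy as one more channel index. The thermal integral is a limit of such averages, and $\mathcal G$ is continuous in them. So (6) also holds for probes that redistribute energy, with the supremum of each $P_j$.

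## THE HALF-METALLIC LIMIT

When both polarizations tend to one, the upper limit in (6) diverges. The coefficients $c$ and $c_1$ both vanish in proportion to $1-P^2$. This agrees with the observation of Ref. [3] that half-metals can combine resonant conductance with a very large TMR.

Since $P$ is a maximum over all modes that the barrier can reach, one nearly half-metallic mode is enough to bring it close to one. For free electrons seen only through modes with $|{\bf k}_\parallel|\le q<k_\downarrow$, one must replace $k_\sigma$ by $(k_\sigma^2-q^2)^{1/2}$, and $P\to1$ as $q\to k_\downarrow$.

The numbers (23) therefore belong to the normal-incidence model and are not limits for real iron. If such modes are accessible, (II) shows that no finite barrier-independent upper limit exists, because a barrier can select them. Symmetry filtering in Fe/MgO/Fe is an example of this selection [16]. When a symmetry or ${\bf k}_\parallel$ is conserved, (5) applies to each sector with its own polarizations.

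Magnon emission, magnetic defects and Coulomb correlations are outside the present treatment. Kondo correlations, in particular, are known to give a magnetoresistance above Jullière's estimate [17].
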